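\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
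\newcommand{\sR}{\mathsf{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\Eta}{\boldsymbol{\eta}}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Links in lens spaces and topological recursion]{Links in lens spaces, open Gromov-Witten invariants, and topological recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
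Yu and Zong proved that topological recursion computes the open Gromov-Witten invariants attached to certain torus knots in $L(p,-1)$. We extend their mirror theorem to every framed link in every lens space $L(p,q)$. We show that the open Gromov-Witten invariants of $[(\cO_{\bP^1}(-1)\oplus\cO_{\bP^1}(-1))/\bZ_p]$ extend in exactly one way to isotopy invariants of links satisfying the HOMFLYPT skein relations, and that they detect every nonzero element of the skein module. We then express the all genus potentials of any link as finite graph sums in the Eynard-Orantin invariants of the mirror curve. Apart from the disk term, their differentials are meromorphic on explicit algebraic curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Historical background and motivation}
Ooguri and Vafa \cite{OV} predicted that the colored HOMFLYPT polynomials of a link $K\subset S^3$ count holomorphic curves in the resolved conifold with boundary on a Lagrangian $L_K$. Ekholm and Shende proved this with their skein-valued curve counts \cite{ES}. For a torus knot, $L_K$ has a circle action, and open Gromov-Witten invariants can also be defined by localization \cite{DSV}. Brini, Eynard and Mari\~no \cite{BEM} proposed to compute them by the topological recursion \cite{EO} in a fractional framing. This was proved in \cite{BEO} for the knot invariants and in \cite{FZ} for the Gromov-Witten invariants.

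Borot and Brini \cite{BB} conjectured similar dualities for spherical 3-manifolds. The conifold transition of a lens space $L(p,q)$ is a toric Calabi-Yau 3-orbifold
\[
\cX=[(\cO_{\bP^1}(-1)\oplus\cO_{\bP^1}(-1))/\bZ_p]
\]
whose mirror curve has genus $p-1$, see \cite{BGST}. The core of a Heegaard solid torus corresponds to an Aganagic-Vafa brane. For such branes all genus mirror symmetry is a theorem of Fang, Liu and Zong \cite{FLZ}, extended to several branes in \cite{FLYZ}. Yu and Zong \cite{YZ} treated the torus knots $K_{r,s}\subset L(p,-1)$ with $r+s=pk$ and $r,s,p$ pairwise coprime. They constructed Lagrangians $L_{r,s}\subset\cX$ and proved
\begin{equation}\label{eqn:YZ}
F^{\cX,L_{r,s}}_{g,n}=(-1)^{g-1}r^n\,\fh\, W^{k/r}_{g,n}.
\end{equation}
Here $W^{k/r}_{g,n}$ is the Eynard-Orantin potential in framing $k/r$, and $\fh$ keeps the monomials whose exponents are all divisible by $r$.

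Both sides of \eqref{eqn:YZ} are special to torus knots. The left side needs the circle action, and the right side uses the slope of the knot. For other knots in $S^3$, the B-model is expected to live on the augmentation curve of knot contact homology \cite{AENV,GJKS}. Quantizations of that curve are studied in \cite{EN,WZ}, and Hock and Shadrin \cite{HS} recently proved a recursion on it for torus knots in $S^3$. For $p\geq2$, which is our main concern, there is a further difficulty. The skein module of $L(p,q)$ is infinite dimensional \cite{Co,GM}, so there is no distinguished HOMFLYPT polynomial to start from. We show that Gromov-Witten theory supplies one for each value of the closed string parameters, and we compute it for all links from the mirror curve.

\subsection{Statement of the main result}
Let $\Sk(L(p,q))$ be the HOMFLYPT skein module over $\bK=\bC((\hbar))$, with framing parameter $a\in\bC^*$. The mirror curve of $\cX$ has $p$ parameters $(a,u_1,\dots,u_{p-1})$. We take them generic and near the large radius limit.

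Let $K$ be a framed oriented link, and let $\bc=(c_1,\dots,c_n)$ be a list of its components, with repetitions allowed. Write $K_c[p_d]$ for a parallel copy of the component $K_c$ decorated by the power sum $p_d$. Given a linear map $\cZ:\Sk(L(p,q))\to\bK$ with $\cZ(\emptyset)=1$, we define potentials by the Ooguri-Vafa rule
\begin{equation}\label{eqn:potential}
\sum_{d_1,\dots,d_n>0}\cZ^\circ\big(K_{c_1}[p_{d_1}],\dots,K_{c_n}[p_{d_n}]\big)\prod_{j=1}^n\frac{X_j^{d_j}}{d_j}
=\sum_{g\geq0}(-1)^{g-1}\hbar^{2g-2+n}F^K_{g,\bc}.
\end{equation}
Here $\cZ^\circ$ is the cumulant with respect to union of links. It is part of our results that the left side has this form for the map $\cZ$ below.

\begin{theorem}[Theorems \ref{thm:invariance}, \ref{thm:separate} and \ref{thm:torus}]\label{thm:A}
Let $p\geq1$ and $q$ be coprime.
\begin{enumerate}
\item There is exactly one $\cZ$ for which the potentials of the core of a Heegaard solid torus are the open Gromov-Witten potentials of the Aganagic-Vafa brane in $\cX$.
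\item If $a$ is fixed and $u$ varies, the maps $\cZ$ have no common kernel.
\item For the torus knots $K_{r,s}\subset L(p,-1)$, the potentials \eqref{eqn:potential} are the open Gromov-Witten potentials of $(\cX,L_{r,s})$, up to a constant rescaling of the $X_j$.
\end{enumerate}
\end{theorem}

Every framed link in $L(p,q)$ is the closure of a framed braid $\beta$. Let $Y(z)$ be the branch of the mirror curve at the brane. To a component given by a braid $\beta_c$ on $m$ strands we attach an algebraic curve $C_{\beta_c}$, defined by the $m\times m$ matrix equation
\[
A=Y\big(\eta\,\Phi_{\beta_c}(A)\big),\qquad X=\eta^m .
\]
The matrix $\Phi_{\beta_c}$ is a product of elementary matrices, one for each letter of the braid word. In Section \ref{sec:graph} we define $W^\beta_{g,\bc}$ as a finite sum over bipartite graphs. White vertices carry Eynard-Orantin invariants of the mirror curve. Black vertices carry residues at the eigenvalues of $\eta\,\Phi_{\beta_c}(A)$, which an explicit recursion computes in finitely many steps.

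\begin{theorem}[Theorems \ref{thm:disk} and \ref{thm:main}]\label{thm:B}
Let $K$ be any framed oriented link in $L(p,q)$, written as the closure of $\beta$. For all $g\geq0$ and $n\geq1$, under the mirror map,
\[
F^K_{g,\bc}=(-1)^{g-1}W^\beta_{g,\bc}.
\]
The disk potential satisfies $X\partial_XF^K_{0,c}=-\log A_{11}$. For $(g,n)\neq(0,1)$, the form $d_1\cdots d_nF^K_{g,\bc}$ is the expansion of a meromorphic differential on $C_{\beta_{c_1}}\times\dots\times C_{\beta_{c_n}}$.
\end{theorem}

For $K_{r,s}$ the graph sum equals $r^n\fh W^{k/r}_{g,n}$, so Theorem \ref{thm:B} specializes to \eqref{eqn:YZ}. For a general link we do not construct moduli spaces of curves with boundary on $L_K$. Its A-model potential is the unique skein theoretic extension given by Theorem \ref{thm:A}. We use the theorem of \cite{FLZ} as an input, and we use \eqref{eqn:YZ} only for Theorem \ref{thm:A}(3).

Several ideas come from earlier work. Isotopy invariance is a Ward identity of the kind proposed in \cite{ADKMV}, interpreted through the work of Morton and Samuelson \cite{MS}. The framing dependence in Proposition \ref{prop:framing} is an instance of symplectic duality \cite{ABDKS}, and we include a proof in the form we need. Section \ref{sec:operators} is a version of quantum Howe duality, compare \cite{CKM}. Proposition \ref{prop:loop} is a matrix form of an identity of Morton \cite{Mo}. Up to conventions, the $\Phi_\beta$ are the matrices of knot contact homology \cite{Ng}, and a recursion based on its quantization was proposed in \cite{EN}.

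\subsection{Future work}
One would like to define skein-valued curve counts in the orbifold $\cX$ and to show that they come from a linear map on $\Sk(L(p,q))$, as in \cite{ES}. By Theorem \ref{thm:A}, agreement with our potentials would then have to be checked on one brane only. Links in spherical manifolds of types $D$ and $E$ are not covered here, because we use a Heegaard splitting of genus one.

\subsection{Overview of the paper}
Section \ref{sec:links} collects the topology. Section \ref{sec:A} defines the A-model and derives a loop equation for closed braids. Section \ref{sec:B} studies the recursion on the mirror curve, solves the loop equation, and defines the graph sum. Section \ref{sec:ms} proves the main theorems.

\section{Links in lens spaces and conifold transition}\label{sec:links}

\subsection{Skein modules}
Put $v=e^{\hbar/2}$ and $\{k\}=v^k-v^{-k}$, and fix $\log a$. For an oriented 3-manifold $M$, the module $\Sk(M)$ is spanned over $\bK$ by isotopy classes of framed oriented links. The relations are $K_+-K_-=\{1\}K_0$, a positive twist equals $a$, and a split unknot equals $(a-a^{-1})/\{1\}$.

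Let $\cH_d$ be the Hecke algebra, with generators $T_j$ satisfying $(T_j-v)(T_j+v^{-1})=0$ and irreducible characters $\chi^\lambda$. Let $c(\lambda)$ be the sum of the contents of a partition $\lambda$. Let $\bT$ be a solid torus with boundary $\Sigma$, longitude $\fl$ and meridian $\fm$, oriented so that $\fl+\fm$ is the core with one positive twist. We use the following facts, see \cite{HM} and \cite[Theorem 1 and Section 4]{MS}.
\begin{enumerate}
\item[(S1)] $\Sk(\bT)=\bK[p_m:m\neq0]$. Closed braids span the ring of symmetric functions $\Lambda=\bK[p_1,p_2,\dots]$, and the closure of $b\in\cH_d$ is $\sum_\lambda\chi^\lambda(b)s_\lambda$.
\item[(S2)] $\Sk(\bT)$ has a basis $Q_{\lambda,\mu}$ with $Q_{\lambda,\emptyset}=s_\lambda$. The full twist acts by
\[
\Theta\, Q_{\lambda,\mu}=a^{|\lambda|+|\mu|}e^{\hbar(c(\lambda)+c(\mu))}Q_{\lambda,\mu}.
\]
Identify $\Sk(\bT)$ linearly with $\Lambda\otimes\Lambda$ by $Q_{\lambda,\mu}\mapsto s_\lambda\otimes s_\mu$. For $m>0$, multiplication by $p_m$ becomes $p_m\otimes1+1\otimes m\,\partial/\partial p_m$. For $p_{-m}$ the two factors are exchanged.
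\item[(S3)] For a primitive class $\gamma\in H_1(\Sigma;\bZ)$ and $d>0$, let $P_{d\gamma}$ be the curve $\gamma$ with the surface framing, decorated by $p_d$. These elements generate the algebra $\Sk(\Sigma\times[0,1])$, and $[P_\gamma,P_{\gamma'}]=\pm\{\gamma\cdot\gamma'\}P_{\gamma+\gamma'}$. For $m\neq0$, the element $P_{m\fl+n\fm}$ acts on $\Sk(\bT)$ as $\Theta^{n/m}p_m\Theta^{-n/m}$.
\end{enumerate}
In \cite{MS} the last formula is written as a sum over border strips. The two forms agree because the contents of a border strip are consecutive integers.

\subsection{Links in lens spaces}
Write $L(p,q)=\bT_1\cup_\Sigma\bT_2$, with
\begin{equation}\label{eqn:glue}
\fm_2=p\,\fl_1-q\,\fm_1,\qquad \fl_2=q'\fl_1+p'\fm_1,\qquad pp'+qq'=1 .
\end{equation}
For $q=-1$, the knot $K_{r,s}$ of \cite{YZ} is the curve $r\fl_1+k\fm_1$, see \cite[Remark 2.1]{YZ}.

\begin{lemma}\label{lem:balanced}
Let $\cW$ be a linear form on $\Sk(\bT_1)\otimes\Sk(\bT_2)$. Suppose that $\cW\circ(P_\gamma\otimes1)=\cW\circ(1\otimes P_\gamma)$ for all $\gamma$ outside finitely many lines. Then $\cW(\,\cdot\otimes1)$ factors through $\Sk(L(p,q))$.
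\end{lemma}
\begin{proof}
One of the $\Sk(\bT_i)$ is a left module over $\Sk(\Sigma\times[0,1])$ and the other is a right module. So the elements that can be moved across the tensor sign form a subalgebra. Every nonzero $\gamma$ is a sum of two independent vectors outside the given lines. By (S3) the subalgebra is everything.

The form $x\mapsto\cW(x\cdot1\otimes1)$ on $\Sk(\Sigma\times[0,1])$ therefore factors through each $\Sk(\bT_i)$. Every link can be pushed off the two cores, and a generic isotopy crosses them one at a time. This proves the lemma.
\end{proof}

A \emph{framed braid} is a word in the crossings $\sigma_i^{\pm1}$ and the twists $\theta_i^{\pm1}$ of single strands.

\begin{lemma}\label{lem:span}
Every framed oriented link in $L(p,q)$ is isotopic to a closed framed braid in $\bT_1$. Moreover $\bK[p_1,\dots,p_{p-1}]\to\Sk(L(p,q))$ is surjective.
\end{lemma}
\begin{proof}
Every link has a grid diagram on $\Sigma$ \cite{BG}. It consists of arcs in distinct meridian disks of $\bT_1$ and $\bT_2$. An arc in a disk of $\bT_2$ can be pushed to the boundary of that disk in either direction. Choose the direction of $\fm_2$ each time. Since $p>0$, a small perturbation gives a closed braid in $\bT_1$. The twists adjust the framing.

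Now add the curve $\fm_2\subset\Sigma$ to a closed braid. This adds $p$ strands, and in $L(p,q)$ it adds a split unknot. If we also join $\fm_2$ to a chosen component by a half-twisted band, we get a closed braid in which that component has $p$ more strands. Its isotopy class in $L(p,q)$ is the original one, up to framing.

So for each partition $\nu$ of $d$ with a part $\geq p$, there is a braid $b_\nu$ of cycle type $\nu$ whose closure is equivalent to an element of $\Lambda$ of degree $d-p$. By (S1) this closure is $p_\nu+O(\hbar)$ in $\Lambda$. These closures and the $p_\nu$ with all parts $<p$ thus form a basis in degree $d$. Induction on $d$ finishes the proof.
\end{proof}

\subsection{The orbifold resolved conifold}
Let $\Pi\subset H_1(\Sigma;\mathbb{R})$ be the parallelogram spanned by $\fm_1$ and $\fm_2$. Cut it along the diagonal joining $\fm_1$ to $\fm_2$, and let $\cX$ be the toric orbifold defined by the cone over this triangulation. The meridians span a sublattice with quotient $\bZ_p$, so $\cX$ is a $\bZ_p$-quotient of the resolved conifold. The sides of $\Pi$ have lattice length one, and its interior lattice points are
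\[
\gamma_j=j\,\fl_1+\lceil-jq/p\rceil\,\fm_1,\qquad 0<j<p .
\]
Let $\cL\subset\cX$ be the Aganagic-Vafa brane on the leg dual to the side $[\fm_2,\fm_1+\fm_2]$.

\section{Open-closed Gromov-Witten theory: A-model topological string}\label{sec:A}

\subsection{Open invariants of the Aganagic-Vafa brane}
Fix a generic integer framing $f_0$. Let $F^{\cX,(\cL,f_0)}_{g,n}$ be the open Gromov-Witten potential defined by localization in \cite{FLZ}, normalized as in Theorem \ref{thm:FLZ} below. There is a unique linear map $\cZ:\Lambda\to\bK$ with $\cZ(1)=1$ and
\begin{equation}\label{eqn:Z}
\sum_{d_j>0}(\cZ\circ\Theta^{f_0})^\circ(p_{d_1},\dots,p_{d_n})\prod_{j}\frac{X_j^{d_j}}{d_j}
=\sum_{g\geq0}(-1)^{g-1}\hbar^{2g-2+n}F^{\cX,(\cL,f_0)}_{g,n}.
\end{equation}
A decorated closed braid is an element of $\Lambda$. So the left side of \eqref{eqn:potential} is defined for closed braids in $\bT_1$, in terms of open Gromov-Witten invariants of $\cX$.

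\subsection{Genus expansion of a closed braid}
Let $K$ be the closure of a framed braid $\beta$. Put $y_k=\hbar p_k$ and $y(z)=\sum_{k>0}y_kz^k$.

\begin{lemma}\label{lem:genus}
Form cumulants in the ring $\Lambda$. There are series $S_{g,\bc}$ in $X_1,\dots,X_n$, with coefficients in $\bC[y_1,y_2,\dots]$, such that
\[
\sum_{d_j>0}\big(K_{c_1}[p_{d_1}],\dots,K_{c_n}[p_{d_n}]\big)^\circ\prod_j\frac{X_j^{d_j}}{d_j}=\sum_{g\geq0}\hbar^{2g-2+n}S_{g,\bc}.
\]
\end{lemma}
\begin{proof}
View symmetric functions as characters of a large general linear group. By the Drinfeld-Kohno theorem \cite[Chapter XIX]{Ka}, a colored closed braid can be evaluated with the monodromy of the Knizhnik-Zamolodchikov connection. To obtain the decorations, color each component by a tensor power of the vector representation, and insert once a permutation with one cycle of length $d_j$ for each $p_{d_j}$ on that component.

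The Casimir tensor between two strands is a sum of transpositions of tensor factors. A twist is, up to a power of $a$, the exponential of $\hbar$ times the sum of the transpositions within a strand. Expand the monodromy in iterated integrals. A term with transpositions $t_1,\dots,t_b$ is a multiple of $\hbar^bp_\nu$. Here $\nu$ is the cycle type of $w\,t_b\cdots t_1$, and $w$ is a fixed permutation with $n$ cycles, one for each $p_{d_j}$.

By the shuffle relation, the sum of these terms factors over the orbits of $\langle w,t_1,\dots,t_b\rangle$. So the cumulant is the sum of the transitive terms. For those, the Riemann-Hurwitz formula gives $b=2g-2+n+\ell(\nu)$ with $g\geq0$.
\end{proof}

We call the $S_{g,\bc}$ the \emph{braid vertices}. Let $\beta_\bc$ be the cable of $\beta$ whose $j$-th component is a parallel copy of $K_{c_j}$. Let $\Psi_\bc$ be its closure, with the $j$-th component decorated by $\sum_dh_dX_j^d=\exp\sum_dp_dX_j^d/d$. Then
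\begin{equation}\label{eqn:logPsi}
\log\Psi_\bc=\sum_{g\geq0,\,k\geq1}\frac{\hbar^{2g-2+k}}{k!}\sum_{j_1,\dots,j_k=1}^nS_{g,(c_{j_1},\dots,c_{j_k})}(X_{j_1},\dots,X_{j_k}).
\end{equation}

\subsection{Braids as operators}\label{sec:operators}
Let $\beta_\bc$ have $N$ strands, of which $m_j$ lie on the $j$-th component. Put $X_j=\eta_j^{m_j}$. Let $\Eta$ be the diagonal $N\times N$ matrix with entry $\eta_j$ at the strands of the $j$-th component.

Let $\sV=\bK^N$. The algebra $\cH_d$ acts on $\sV^{\otimes d}$ through
\[
T(e_ie_i)=v\,e_ie_i,\quad T(e_ie_j)=e_je_i,\quad T(e_je_i)=e_ie_j+\{1\}e_je_i\qquad(i<j),
\]
where we omit tensor signs. Put $\cE=\prod_d\End_{\cH_d}(\sV^{\otimes d})$. Let $\sV_\lambda$ be the multiplicity space of the irreducible $\cH_d$-module $\lambda$, and set
\[
\tau(x)=\sum_\lambda s_\lambda\Tr_{\sV_\lambda}(x),\qquad x\in\cE .
\]
Define a homomorphism $\delta:\cE\to\Mat_N(\cE)$ and matrices $\ell^\pm\in\Mat_N(\cE)$ by
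\[
x(e_jw)=\sum_ie_i\,\delta_{ij}(x)w,\qquad T_d^{\pm1}\cdots T_1^{\pm1}(e_jw)=\sum_i(\ell^\pm_{ij}w)\,e_i\qquad(w\in\sV^{\otimes d}).
\]
It follows from the definition that
\begin{equation}\label{eqn:coproduct}
\ell^\pm_{ij}(ww')=\sum_l(\ell^\pm_{lj}w)(\ell^\pm_{il}w').
\end{equation}
The matrix $\ell^+$ is upper triangular, $\ell^-$ is lower triangular, and both act as $1+O(\hbar)$. The element $\kappa_i=\ell^+_{ii}=(\ell^-_{ii})^{-1}$ acts by $v^{k_i}$ on tensors of weight $\bk=(k_1,\dots,k_N)$. The braid relation gives, in the usual matrix notation,
\begin{equation}\label{eqn:RTT}
T\ell^\pm_1\ell^\pm_2=\ell^\pm_1\ell^\pm_2T,\qquad T\ell^+_1\ell^-_2=\ell^-_1\ell^+_2T .
\end{equation}

Let $\cU$ be the $\bC[[\hbar]]$-algebra generated by the $\ell^\pm_{ij}$. This is the $R$-matrix form of $U_v(\mathfrak{gl}_N)$, which acts faithfully on $\bigoplus_d\sV^{\otimes d}$. The ordered monomials in the $\kappa_i^{\pm1}$ and the off-diagonal entries form a basis \cite[Section 2]{GoMo}. By \eqref{eqn:RTT}, commutators lie in $\hbar\,\cU$. The algebra is graded by $(\bZ/2)^N$, where $\ell^\pm_{ij}$ has the $i$-th basis vector as its degree. By \eqref{eqn:coproduct}, $\delta$ maps $\cU$ to $\Mat_N(\cU)$ and preserves this grading. We call the elements of degree zero \emph{even}.

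Let $\pi_d\in\cH_d$ be the symmetrizing idempotent, and put $\pi_\bk=\pi_{k_1}\otimes\dots\otimes\pi_{k_N}$. The weight space of $\bk$ is isomorphic to $\cH_d\pi_\bk$, with generator $e^\bk=e_1^{k_1}\cdots e_N^{k_N}$. So we can define invertible elements of $\cE$ by
\[
\sT_{\sigma_i}e^\bk=e_1^{k_1}\cdots e_{i+1}^{k_i}\,e_i^{k_{i+1}}\cdots e_N^{k_N},\qquad
\sT_{\theta_i}e^\bk=a^{k_i}v^{k_i(k_i-1)}e^\bk .
\]
For a word $\alpha$, let $\sT_\alpha$ be the corresponding product, and let $\Ad_\alpha$ be conjugation by it. Put $\sT=\sT_{\beta_\bc}\Eta^{\otimes}$, where $\Eta^\otimes$ acts by $\Eta$ on each tensor factor.

\begin{lemma}\label{lem:operators}
We have $\Psi_\bc=\tau(\sT)$. For every word $\alpha$, the map $\Ad_\alpha$ is an automorphism of $\cU$, and $\delta(\sT_\alpha)=\hat\Phi_\alpha\sT_\alpha$ for a matrix $\hat\Phi_\alpha$ with even entries in $\cU$. These matrices satisfy $\hat\Phi_{\alpha\alpha'}=\hat\Phi_\alpha\Ad_\alpha(\hat\Phi_{\alpha'})$.

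For $\alpha=\sigma_i$ or $\theta_i$ one has $\Ad_\alpha(\ell^\pm)=(\hat\Phi'_\alpha)^{-1}\ell^\pm\hat\Phi_\alpha$, where the matrices differ from the identity only in the blocks
\[
\hat\Phi_{\sigma_i}=\begin{pmatrix}0&1\\1&-\kappa_{i+1}\ell^-_{i+1,i}\end{pmatrix},\quad
\hat\Phi'_{\sigma_i}=\begin{pmatrix}\ell^+_{i,i+1}\kappa_{i+1}^{-1}&1\\1&0\end{pmatrix},\quad
\hat\Phi_{\theta_i}=\hat\Phi'_{\theta_i}=(a\kappa_i^2),
\]
placed in rows $i,i+1$ and in row $i$ respectively.
\end{lemma}
\begin{proof}
The vector $\sT_{\sigma_i}e^\bk$ is obtained from a sorted tensor by the positive cabled crossing. So on $\cH_d\pi_\bk$ the operator $\sT_\alpha$ is right multiplication by the cable of the reversed word. Right multiplication by $b\in\pi_\bk\cH_d\pi_\bk$ has trace $\chi^\lambda(b)$ on the weight space of $\sV_\lambda$. Reversal of words preserves $\chi^\lambda$, and the closure of $\pi_d$ is $h_d$. Now (S1) gives $\Psi_\bc=\tau(\sT)$.

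Next let $\alpha=\sigma_i$. We claim that
\[
\sT_\alpha(e_jw)=\sum_le_l\,(\hat\Phi_\alpha)_{lj}\sT_\alpha w,\qquad
\sT_\alpha(we_j)=\sum_l\big((\hat\Phi'_\alpha)_{lj}\sT_\alpha w\big)e_l .
\]
By $\cH_d$-linearity we may take $w=e^\bk$. The vector $e_jw$ is obtained from a sorted tensor by moving a letter to the left with positive crossings. So we apply $\sT_\alpha$ to the sorted tensor and then apply the same crossings. They merely permute letters unless $j=i+1$. In that case a letter $e_i$ moves through $e_{i+1}^{k_i}$, and we get the extra term
\[
e_{i+1}\,\{1\}\sum_{b=1}^{k_i}v^{b-1}\big(\cdots e_{i+1}^{b-1}e_i\,e_{i+1}^{k_i-b}e_i^{k_{i+1}}\cdots\big).
\]
By \eqref{eqn:coproduct} this is $e_{i+1}(-\kappa_{i+1}\ell^-_{i+1,i}\sT_\alpha w)$. For $we_j$ the letter moves to the right, and an extra term occurs only for $j=i$. It is given by $\ell^+_{i,i+1}$ acting on the block $e_i^{k_{i+1}}$. By \eqref{eqn:coproduct} it equals $(\ell^+_{i,i+1}\kappa_{i+1}^{-1}\sT_\alpha w)e_i$. This proves the claim, and for $\theta_i$ the same claim is immediate.

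Since $\sT_\alpha$ commutes with $T_d^{\pm1}\cdots T_1^{\pm1}$, we get $\ell^\pm\hat\Phi_\alpha=\hat\Phi'_\alpha\Ad_\alpha(\ell^\pm)$. In particular $\Ad_{\theta_i}$ fixes $\kappa_i$, while $\Ad_{\sigma_i}$ exchanges $\kappa_i$ and $\kappa_{i+1}$ and sends
\[
\ell^+_{i,i+1}\mapsto-\kappa_{i+1}^2\ell^-_{i+1,i},\qquad \ell^-_{i+1,i}\mapsto-\ell^+_{i,i+1}\kappa_{i+1}^{-2}.
\]
Thus $\Ad_\alpha(\cU)\subset\cU$ contains the entries of $\hat\Phi_\alpha^{-1}$ and $\hat\Phi'_\alpha$, hence those of $\ell^\pm$. So $\Ad_\alpha$ is an automorphism. It permutes the degrees by the permutation of $\alpha$, so it preserves the even part. The statements for general words follow because $\delta$ is multiplicative.
\end{proof}

\subsection{The loop equation of a braid}
Put
\[
Y_\hbar(z)=\exp\sum_{k>0}\frac{\{k\}}{k}p_kz^k=\exp\Big(\frac{2\sinh(\hbar z\partial_z/2)}{\hbar z\partial_z}\,y(z)\Big).
\]
For $b\in\cU$ define
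\[
\langle b\rangle=\frac{\tau(b\sT)}{\tau(\sT)},\qquad \sG_{ij}(b)=\big(\delta(b)\,\hat\Phi_{\beta_\bc}\Eta\big)_{ij}.
\]
We regard $\sG$ as a matrix of operators. By Lemma \ref{lem:operators}, $\delta_{ij}(b\sT)=\sG_{ij}(b)\sT$.

\begin{prop}\label{prop:loop}
For all $b\in\cU$ and all $i,j$,
\[
\langle\ell^+_{ij}b\rangle=\sum_l\big\langle\ell^-_{il}\,Y_\hbar(\sG)_{lj}(b)\big\rangle .
\]
\end{prop}
\begin{proof}
Give the graded dual $\cE^*$ the product $(\varphi\varphi')(x)=(\varphi'\otimes\varphi)(x)$. Let $\bt$ be the matrix of coordinate functions on $\End\sV$, so that $\varphi\,\bt_{ij}=\varphi\circ\delta_{ij}$. By \eqref{eqn:coproduct}, the formula $\rho^\pm(\varphi)_{ij}=\varphi(\ell^\pm_{ij}\,\cdot)$ defines homomorphisms $\cE^*\to\Mat_N(\cE^*)$. It suffices to show $\rho^+(\tau)=\rho^-(\tau)Y_\hbar(\bt)$.

For $h\in\cH_{d+1}$ write $h(e_jw)=\sum_i(h_{ij}w)e_i$, and put $\mm(h)_{ij}=\Tr(h_{ij}\,\cdot)\in\cE^*$. The definitions give, for $h'\in\cH_d$,
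\[
\mm\big((h'\otimes1)h\big)=\mm\big(h(1\otimes h')\big),\quad \mm(1\otimes h)=\mm(h)\bt,\quad \mm(h\otimes1)=\bt\,\mm(h).
\]
Since $\pi_d$ is idempotent, it follows that
\[
\mm\big((\pi_d\otimes1)(1\otimes\pi_d)\big)=\mm(\pi_d)\bt=\bt\,\mm(\pi_d).
\]
Let $[d]=\{d\}/\{1\}$. The coset expansion of the symmetrizer is
\begin{align*}
[d+1]\pi_{d+1}&=\sum_{j=0}^dv^{j-d}\,T_j\cdots T_1(1\otimes\pi_d)\\
&=T_d\cdots T_1(1\otimes\pi_d)+v^{-1}[d](\pi_d\otimes1)(1\otimes\pi_d).
\end{align*}
It remains true when $v$ and all $T_j$ are inverted. Put $\chi(\zeta)=\sum_d\zeta^d\Tr(\pi_d\,\cdot)$ and apply $\mm$. We obtain
\[
\rho^\pm(\chi(\zeta))=\Big(\sum_{d\geq0}\zeta^d[d+1]\,\mm(\pi_{d+1})\Big)(1-v^{\mp1}\zeta\bt),
\]
and the sum commutes with $\bt$. Hence, for $\varphi=\prod_i\chi(\zeta_i)$,
\[
\rho^+(\varphi)=\rho^-(\varphi)\prod_i\frac{1-v^{-1}\zeta_i\bt}{1-v\,\zeta_i\bt}.
\]
The rank of $\pi_\bk$ on the module $\lambda$ is a Kostka number, so $\varphi=\sum_\lambda s_\lambda(\zeta)\Tr_{\sV_\lambda}$. We have proved the identity at $p_k=\sum_i\zeta_i^k$ for any number of variables, hence in general.
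\end{proof}

\section{Mirror curve and B-model topological string}\label{sec:B}

\subsection{Geometry of the mirror curve}
A class $\gamma\in H_1(\Sigma;\bZ)$ defines a monomial $\mathsf X_\gamma$ on $\mathrm{Hom}(H_1(\Sigma;\bZ),\bC^*)$. Let $\sL_i,\sM_i$ be the monomials of $\fl_i,\fm_i$. The mirror curve $C$ of $\cX$ is
\begin{equation}\label{eqn:curve}
1-a\sM_1-a\sM_2+\sM_1\sM_2+\sum_{j=1}^{p-1}u_j\mathsf X_{\gamma_j}=0 .
\end{equation}
For $q=-1$ this is the curve of \cite{YZ}, with $U=\sL_1^{-1}$, $V=-\sM_1/a$, $q_1=a^{-2}$ and $q_{j+1}=-u_{p-j}/a$. Its smooth compactification $\overline C$ has four punctures $\fs_i^\pm$, $i=1,2$. At $\fs_i^\pm$ we have $\sM_i=a^{\pm1}$, and $\sL_i^{\mp1}$ is a local coordinate.

For a framing $f\in\bC$ put
\[
x_f=-\log\sL_1-f\log\sM_1,\qquad f_1=f,\qquad f_2=\frac{p'-q'f}{pf+q}.
\]
By \eqref{eqn:glue},
\begin{equation}\label{eqn:f2}
dx_f=-(pf+q)\,d(\log\sL_2+f_2\log\sM_2),\qquad \frac{df_2}{df}=-\frac1{(pf+q)^2}.
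\end{equation}
Call $f$ \emph{admissible} if $pf+q\neq0$ and $dx_f$ has simple zeros. Then $dx_f$ has a pole at each puncture. Its zeros form a fiber of the nonconstant function $-d\log\sL_1/d\log\sM_1$, so all but finitely many $f$ are admissible. After adding a multiple of $\fm_1$ to $\fl_1$, we assume that $0$ is admissible. For $q=-1$ this is automatic, since $\sL_1$ has degree two.

In framing $f$, the coordinate we use at $\fs_i^\pm$ is
\[
z=(\sL_i\sM_i^{f_i})^{\mp1},\qquad\text{with }\log\sM_i=\pm\log a\text{ at the puncture}.
\]

\subsection{Eynard-Orantin topological recursion and change of framing}
Let $B$ be the fundamental differential of the second kind, normalized on the $A$-cycles of \cite[Section 5.9]{FLZ}. It is the kernel used in \cite{YZ}, and it does not depend on $f$. For admissible $f$ set $\omega_{0,1}=\log(\sM_1/a)\,dx_f$ and $\omega_{0,2}=B$. For $2g-1+n>0$ and $I=\{1,\dots,n\}$ set
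\begin{multline*}
\omega_{g,n+1}(P_0,P_I)=\sum_{dx_f(o)=0}\Res_{P\to o}\frac{\int_{\bar P}^PB(P_0,\cdot)}{2(\omega_{0,1}(P)-\omega_{0,1}(\bar P))}\\
\cdot\Big(\omega_{g-1,n+2}(P,\bar P,P_I)+{\sum}'\omega_{g_1}(P,P_{I_1})\,\omega_{g_2}(\bar P,P_{I_2})\Big).
\end{multline*}
Here $P\mapsto\bar P$ is the local involution. The primed sum runs over $g_1+g_2=g$ and $I_1\sqcup I_2=I$, omitting the terms with $\omega_{0,1}$.

Place each of $n$ variables at one of the four punctures. Put $\epsilon=1$ at $\fs_1^\pm$ and $\epsilon=-1$ at $\fs_2^\pm$, and define
\[
W^f_{g,n}=\epsilon_1\cdots\epsilon_n\int_0^{z_1}\!\!\cdots\!\int_0^{z_n}\omega_{g,n}.
\]
There are two exceptions. For two variables at the same puncture, we subtract $dz_1dz_2/(z_1-z_2)^2$ from $\omega_{0,2}$. At $\fs_i^\pm$ we put $W^f_{0,1}=\int_0^z\log(\sM_i^{\pm1}/a)\,dz/z$. Unless we say otherwise, all variables are at $\fs_1^+$.

\begin{theorem}[\cite{FLZ}]\label{thm:FLZ}
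Under the mirror map, $F^{\cX,(\cL,f_0)}_{g,n}=(-1)^{g-1}W^{f_0}_{g,n}$ for all $g\geq0$ and $n\geq1$.
\end{theorem}

\begin{remark}
We rescale the open variable by a constant so that the open mirror map is $X=z$. Changing the sign of the disk factor multiplies $F_{g,n}$ by $(-1)^n$, and we choose the sign for which the theorem reads as above. In \cite{YZ} the recursion kernel is printed with the opposite orientation, which multiplies the stable $\omega_{g,n}$ by $(-1)^n$. The sign in \eqref{eqn:YZ} belongs to the orientation used here. For instance, for $p=r=1$ in degree zero, the coefficient of $X_1X_2X_3$ in genus zero is then $(-1)^{k-1}k^2s^2$ on both sides.
\end{remark}

By (S2), $\Sk(\bT_1)\otimes\Sk(\bT_2)=\Lambda^{\otimes4}$. Attach the four factors to $\fs_1^+,\fs_1^-,\fs_2^+,\fs_2^-$, and write $p_d^{i\pm}$ for their power sums. Let $\cW^f$ be the linear form on $\Lambda^{\otimes4}$ with $\cW^f(1)=1$ and, for each choice of punctures,
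\[
\sum_{d_j>0}(\cW^f)^\circ(p_{d_1},\dots,p_{d_n})\prod_j\frac{z_j^{d_j}}{d_j}=\sum_{g\geq0}\hbar^{2g-2+n}W^f_{g,n}.
\]

\begin{prop}\label{prop:framing}
For every admissible $f$, we have $\cW^f=\cW\circ(\Theta^{f_1}\otimes\Theta^{f_2})$ with $\cW$ independent of $f$.
\end{prop}
\begin{proof}
The admissible framings form a connected set, so we prove the corresponding differential equation in $f$.

\emph{Step 1: a global form of the equation.} On each factor $\Lambda$ we have $\log\Theta=(\log a)\deg+\hbar\sC$, with the cut-and-join operator
\[
\sC=\frac12\sum_{k,l>0}\Big((k+l)p_kp_l\frac{\partial}{\partial p_{k+l}}+kl\,p_{k+l}\frac{\partial^2}{\partial p_k\partial p_l}\Big).
\]
The degree term accounts for the constant factor $a^{-f_i}$ in $z$, and we drop both. At $\fs_1^+$ we then have $z=e^x$, where $x=-\log\sL_1-fy$ and $y=\log(\sM_1/a)$.

Put $w_{g,n}=\omega_{g,n}/\prod dx$. In terms of cumulants, the equation says that at fixed $x_1,\dots,x_n$
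\[
\partial_fw_{g,n}=\frac12\sum_j\partial_{x_j}\Big(w_{g-1,n+1}(P_j,P_j,P_{I\setminus j})+\sum w_{g_1}(P_j,P_{I_1})\,w_{g_2}(P_j,P_{I_2})\Big),
\]
where now $I_1\sqcup I_2=I\setminus j$. Here $w_{0,2}(P_j,P_j)$ means the regular part. The polar part $z_jz_k/(z_j-z_k)^2$ of $w_{0,2}(P_j,P_k)$ comes from the second term of $\sC$. Products of two polar parts occur only for $(g,n)=(0,3)$, and their contributions add up to zero.

Since $\partial_fx=-y$, the terms containing $w_{0,1}=y$ convert the derivative at fixed $x_j$ into the derivative at fixed $P_j$. For $(0,1)$ and $(0,2)$ the equation therefore says that $y$ and $B$ do not depend on $f$, which is true. In the stable range it says
\begin{equation}\label{eqn:variation}
\partial_f\omega_{g,n}=\frac12\sum_jd_j\,\frac{\omega_{g-1,n+1}(P_j,P_j,P_{I\setminus j})+\sum'\omega_{g_1}(P_j,P_{I_1})\,\omega_{g_2}(P_j,P_{I_2})}{dx_f(P_j)^2}.
\end{equation}
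This identity is global. Regularizing $B(P,P)$ with another power of $e^{x_f}$ changes it by a constant multiple of $dx_f^2$, which has no effect. So the same computation expands \eqref{eqn:variation} at any choice of punctures. A variable at $\fs_2^\pm$ acquires the factor $(pf+q)^{-2}$ from $dx_f^2$ and the sign $\epsilon=-1$. By \eqref{eqn:f2} their product is $df_2/df$, as required. It remains to prove \eqref{eqn:variation}.

\emph{Step 2: loop equations.} Use only the puncture $\fs_1^+$. Put
\[
Z=\sum_\lambda\cW^f(s_\lambda)s_\lambda,\quad J=\sum_{k>0}\Big(kz^k\frac{\partial}{\partial p_k}+z^{-k}p_k\Big),\quad \cJ_m=Z^{-1}{:}J^m{:}\,Z .
\]
The coefficients of $\cJ_m$ in $\hbar$ and the $p_k$ are built from the $w_{g,n}$, with $m$ variables at a point $P$ and the others expanded at $\fs_1^+$. They continue analytically in $P$. Call such an expression \emph{good} if, near every ramification point, the sum of its values at $P$ and $\bar P$ is holomorphic in $x$. The linear and quadratic loop equations \cite{BEO} state that $\cJ_1$ and $\cJ_2$ are good.

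Then $\cJ_3$ is good as well. To see this, write
\[
J^3+\bar J^3=\tfrac32(J+\bar J)(J^2+\bar J^2)-\tfrac12(J+\bar J)^3,
\]
where the pole of $B$ is subtracted only between points on the same sheet. An extra factor $J+\bar J$ is an extra variable $x'$, summed over its two sheets and then set equal to $x$. Before this restriction, the expression is holomorphic in $x'$ by the linear loop equation. It is holomorphic in $x$ by the loop equations already known. So the restriction is holomorphic.

\emph{Step 3: the deformed system.} Let $\dot\omega_{g,n}$ be the right side of \eqref{eqn:variation}, and let $e^2=0$. By Step 1, the system $\omega+e\dot\omega$ in framing $f+e$ has partition function $(1+e\hbar\sC)Z$. The first order change of $\cJ_m$ at fixed $x$ is thus
\[
\hbar Z^{-1}[\sC,\cJ_m]Z+\hbar Z^{-1}[{:}J^m{:},\sC]Z .
\]
For $m=1,2$ the first term is good, because $\sC$ acts only on the $p_k$. The second is good by Step 2 and the Wick identities
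\[
[J,\sC]=\tfrac12\partial_x{:}J^2{:},\qquad[{:}J^2{:},\sC]=\tfrac23\partial_x{:}J^3{:}+\tfrac16(\partial_x^3-\partial_x)J .
\]
So $\dot\omega$ and $\partial_f\omega$ satisfy the same linearized loop equations.

The form $\dot\omega_{g,n}$ has no poles on the diagonals, since its expansion at $\fs_1^+$ is a power series. It has none at the punctures, since $dx_f$ has poles there. Its $A$-periods in $P_1$ vanish: the term $j=1$ is exact, and the other terms are linear in forms with zero $A$-periods. The derivative $\partial_f\omega_{g,n}$ has the same properties.

Suppose that $D=\partial_f\omega_{g,n}-\dot\omega_{g,n}$ is nonzero, with $2g-2+n$ minimal. By the linearized loop equations, $D/dx$ and $yD/dx$ are good in $P_1$. Hence $(y(P)-y(\bar P))D/dx$ is holomorphic at each ramification point. As $C$ is smooth, $dy\neq0$ there, so $D$ has no pole. A holomorphic form with zero $A$-periods vanishes. This contradiction proves \eqref{eqn:variation}.
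\end{proof}

From now on, $z=\sL_1^{-1}$ and $Y=\sM_1/a$ unless a framing is specified. Near $\fs_1^+$ the curve is the graph of a series $Y(z)=1+O(z)$. Let $\cO_k\subset\bC[[z_1,\dots,z_k]]$ be the algebraic local ring of $\overline C^{\,k}$ at $(\fs_1^+,\dots,\fs_1^+)$. It is the localization of $\bC[z_j,Y(z_j)]_{j\leq k}$ at the origin. Put
\[
\tilde w_{g,k}=z_1\partial_{z_1}\cdots z_k\partial_{z_k}W^0_{g,k}.
\]
Then $\tilde w_{0,1}=\log Y$, and $\tilde w_{g,k}\in\cO_k$ for $(g,k)\neq(0,1)$.

\subsection{The mirror curve of a braid}
Write a matrix with nonzero leading principal minors as $A=A_-\mu A_+$. Here $A_-$ and $A_+$ are lower and upper unipotent, and $\mu=\mathrm{diag}(\mu_i)$. With blocks placed as in Lemma \ref{lem:operators}, set
\[
\Phi_{\sigma_i}=\begin{pmatrix}0&1\\1&(A_-)_{i+1,i}\end{pmatrix},\quad
\Phi_{\sigma_i^{-1}}=\begin{pmatrix}-(A_+)_{i,i+1}&1\\1&0\end{pmatrix},\quad
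\Phi_{\theta_i^{\pm1}}=(a\mu_i)^{\pm1},
\]
\[
\Phi_{\alpha\alpha'}(A)=\Phi_\alpha(A)\,\Phi_{\alpha'}\big(\Phi_\alpha(A)^{-1}A\,\Phi_\alpha(A)\big).
\]
By Lemma \ref{lem:operators}, $\Phi_\alpha$ is the image of $\hat\Phi_\alpha$ in $\cU/\hbar\,\cU$, with $A=(\ell^-)^{-1}\ell^+$. The equation
\begin{equation}\label{eqn:braidcurve}
A=Y(G),\qquad G=\Phi_{\beta_\bc}(A)\,\Eta
\end{equation}
has a unique power series solution $A=1+O(\eta)$, found by iteration. From now on $A$, $\mu$ and $G$ refer to this solution. Let $\cR\subset\bC[[\eta_1,\dots,\eta_n]]$ be the localization at the origin of the ring generated by the $\eta_j$ and the entries of $A$.

\begin{lemma}\label{lem:curve}
For a single component $c$ with $m$ strands, $\cR$ is the local ring of a smooth algebraic curve $\widetilde C_{\beta_c}$ with local coordinate $\eta$. It is stable under $\eta\mapsto\zeta\eta$ for $\zeta^m=1$. In general, $\cR$ is the local ring of $\prod_j\widetilde C_{\beta_{c_j}}$.
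\end{lemma}
\begin{proof}
Write \eqref{eqn:curve} as a polynomial equation $H(z,Y)=0$ with $\partial_YH(0,1)\neq0$. Then $A$ solves the $m^2$ algebraic equations $H(\eta\Phi_{\beta_c}(A),A)=0$, for any fixed order of the factors. Their Jacobian in $A$ is invertible at $(\eta,A)=(0,1)$. This gives the first claim.

For a diagonal matrix $D$ one has $\Phi_\alpha(DAD^{-1})=D\Phi_\alpha(A)D_\alpha^{-1}$, where $D_\alpha=\Phi_\alpha(1)^{-1}D\Phi_\alpha(1)$. This is clear for letters and follows for words. Since $\beta_c$ permutes its strands cyclically, we can choose $D$ with $D_{\beta_c}=\zeta D$. Uniqueness then gives $A(\zeta\eta)=DA(\eta)D^{-1}$.

Finally, suppose that a matrix has no entries between strands of different components. Its Gauss factors have the same property. A crossing of two different components then contributes a transposition matrix, and any other letter acts within one block. So the solution of \eqref{eqn:braidcurve} is the direct sum of the solutions for the components.
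\end{proof}

We define $C_{\beta_c}$ as the smooth projective model of $\widetilde C_{\beta_c}/\bZ_m$. It has local coordinate $X=\eta^m$.

\begin{example}
For the pseudo-Anosov braid $\beta=\sigma_1\sigma_2^{-1}$ one finds
\[
\Phi_\beta=\begin{pmatrix}0&-b'&1\\1&-bb'&b\\0&1&0\end{pmatrix},\qquad
b=(A_-)_{21},\quad b'=(A_+)_{13}-(A_+)_{12}(A_+)_{23}.
\]
If $Y=1+\sum_kY_kz^k$, then $A_{11}=1+(Y_3-Y_1Y_2)X+O(X^2)$.
\end{example}

Put $\Delta(z)=\det(z-G)$. We write $\oint$ for the sum of the residues at the roots of $\Delta$. Formally, it is the coefficient of $z^{-1}$ after expansion in the $\eta_j$.

\begin{lemma}\label{lem:residue}
If $\Xi\in\cO_k$ and $b\geq1$, then $\oint\cdots\oint\Xi\,\prod_j\Delta(z_j)^{-b}dz_j\in\cR$.
\end{lemma}
\begin{proof}
The function $\Delta(z)^{-b}$ is a homogeneous polynomial in the entries of $(z-G)^{-1}$. The integral of $\Xi$ against a tensor power of this resolvent is a divided difference of $\Xi$, evaluated on the commuting matrices $1\otimes\dots\otimes G\otimes\dots\otimes1$. Divided differences stay in the rings $\cO_{k'}$, because $z_i-z_j$ is a local equation of a diagonal. An element of $\cO_{k'}$ is a quotient of polynomials in the $z_i$ and $Y(z_i)$, with denominator nonzero at the origin. Since $Y(G)=A$, its value is a matrix over $\cR$.
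\end{proof}

\subsection{A recursion for the braid vertices}
Substitute $y(z)=\log Y(z)+\phi(z)$, where $\phi=\sum_{k>0}\phi_kz^k$ has formal coefficients. Let $\cM$ be the $\cR$-algebra generated by the residues
\[
\oint\psi(z)\,\phi^{(i_1)}(z)\cdots\phi^{(i_l)}(z)\,\frac{dz}{\Delta(z)^b},\qquad\psi\in\cO_1,\quad l\geq0,\quad b\geq1 .
\]
We say that a series is \emph{of finite type} if each of its parts of fixed order in $\hbar$ and fixed degree in $\phi$ lies in $\cM$.

We center the generators of $\cU$ at the solution of \eqref{eqn:braidcurve}:
\[
\xi_{ij}=(\mu^{-1/2}\ell^+-A_+)_{ij}\quad(i\leq j),\qquad \xi_{ij}=(\mu^{1/2}\ell^--A_-^{-1})_{ij}\quad(i>j).
\]
Give each $\xi_{ij}$ weight $1$ and $\hbar$ weight $2$. Commutators are divisible by $\hbar$, so reordering a word never lowers its weight. Hence ordered power series in the $\xi_{ij}$ over $\bC[[\eta,\phi,\hbar]]$ form an algebra $\widehat\cU$. As a module we identify it with ordinary power series in $\xi$.

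The relations \eqref{eqn:coproduct} and \eqref{eqn:RTT} respect the $(\bZ/2)^N$-grading, and $\hat\Phi_{\beta_\bc}$ is even. So no square roots of the $\mu_i$ occur in the product or in $\sG$, and both preserve $\cR[[\xi,\hbar]]$. Define
\[
\sD_{ij}(b)=\mu_i^{-1/2}\Big(\ell^+_{ij}b-\sum_l\ell^-_{il}\,Y_\hbar(\sG)_{lj}(b)\Big).
\]
Modulo $(\hbar,\phi)$, this is multiplication by the commutative series
\[
\varepsilon_{ij}=\mu_i^{-1/2}\Big(\ell^+-\ell^-\,Y\big(\Phi_{\beta_\bc}((\ell^-)^{-1}\ell^+)\Eta\big)\Big)_{ij}.
\]

\begin{lemma}\label{lem:D}
The operators $\sD_{ij}$ do not lower the weight, and their matrix elements between monomials in $\xi,\hbar$ are of finite type. The $\varepsilon_{ij}$ form a system of coordinates of $\cR[[\xi]]$ centered at $\xi=0$.
\end{lemma}
\begin{proof}
By \eqref{eqn:coproduct}, $\delta(\xi_{ij})=\xi_{ij}\cdot1+O(\hbar)$. The constant term of $\hat\Phi_{\beta_\bc}\Eta$ is $G$. So $\sG-G$ raises the weight by at least one. In the expansion
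\[
Y_\hbar(\sG)=\sum_{k\geq0}\oint Y_\hbar(z)\,(z-G)^{-1}\big((\sG-G)(z-G)^{-1}\big)^kdz,
\]
only finitely many terms contribute to a given matrix element. At fixed order in $\hbar$ and fixed degree in $\phi$, the series $Y_\hbar$ is a differential polynomial in $\phi$ over $\cO_1$. This proves the first assertion.

By Lemma \ref{lem:residue} we get $\varepsilon_{ij}\in\cR[[\xi]]$. These series vanish at $\xi=0$ by \eqref{eqn:braidcurve}. At $\eta=0$ their linear parts are $\xi_{ij}$ for $i<j$, $2\xi_{ii}$ for $i=j$, and $-\xi_{ij}$ for $i>j$. So their Jacobian is invertible over the local ring $\cR$.
\end{proof}

Using these coordinates, define
\[
\sI_{ij}b=\int_0^1\frac{\partial b}{\partial\varepsilon_{ij}}(t\varepsilon)\,dt,\qquad
\sR=\sum_{i,j}(\varepsilon_{ij}-\sD_{ij})\,\sI_{ij},
\]
where $\varepsilon_{ij}$ acts by commutative multiplication. The operator $\sR$ is built from the braid word and the mirror curve alone.

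\begin{prop}\label{prop:recursion}
For $b\in\cR[[\xi,\hbar]]$,
\begin{equation}\label{eqn:recursion}
\langle b\rangle=\sum_{k\geq0}(\sR^kb)\big|_{\xi=0}.
\end{equation}
This series is of finite type, and $\langle b\rangle\equiv b|_{\xi=0}$ modulo $(\hbar,\phi)$.
\end{prop}
\begin{proof}
Each $\xi_{ij}$ acts on $\sV^{\otimes d}$ by a matrix with entries in the ideal $(\hbar,\eta)$. Also $s_\lambda$, written in the $y_k$, has a pole of order at most $|\lambda|$ in $\hbar$. Therefore $\langle\,\cdot\,\rangle$ extends to $\widehat\cU$, and its part of degree $d$ in $\eta$ has a pole of order at most $d$. Proposition \ref{prop:loop} extends by continuity and reads $\langle\sD_{ij}b\rangle=0$.

Since $b=b|_{\xi=0}+\sum\varepsilon_{ij}\sI_{ij}b$, we get $\langle b\rangle=b|_{\xi=0}+\langle\sR b\rangle$. The operator $\sR$ vanishes modulo $(\hbar,\phi)$, so $\sR^kb\in(\hbar,\phi)^k$. By the bound on poles, each coefficient of $\langle\sR^kb\rangle$ is zero for large $k$. This proves \eqref{eqn:recursion}.

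At order $\hbar^i$ and degree $l$ in $\phi$, only the terms $k\leq i+l$ contribute. Each factor $\sR$ lowers the weight by at most one, so only finitely many matrix elements occur. They are of finite type by Lemma \ref{lem:D}.
\end{proof}

\begin{coro}\label{cor:vertices}
For $(g,n)\neq(0,1)$, the series $X_j\partial_{X_j}S_{g,\bc}$ is of finite type. The series $X\partial_XS_{0,c}-\log A_{11}$ is of finite type and vanishes at $\phi=0$. In each degree in $\phi$, these series are obtained from \eqref{eqn:recursion} in finitely many steps.
\end{coro}
\begin{proof}
Only weights that are constant along the components contribute to $\tau(\sT)$. So for a strand $i$ of the $j$-th component,
\[
\hbar X_j\partial_{X_j}\log\Psi_\bc=\langle2\log\kappa_i\rangle=\log\mu_i+2\langle\log(1+\xi_{ii})\rangle .
\]
For $n=1$ and $\hbar=0$ this gives the claim on $S_{0,c}$, since $\mu_1=A_{11}$.

In general, take the coefficient of $\hbar^{2g-2+n}$ in $X_j\partial_{X_j}\log\Psi_\bc$ and keep the monomials that involve all the variables. This is an alternating sum over the sublists of $\bc$ containing the $j$-th entry, so it is of finite type. By \eqref{eqn:logPsi} it equals $X_j\partial_{X_j}S_{g,\bc}$ plus finitely many first derivatives of vertices of smaller genus, restricted to diagonals. Such a restriction maps one ring $\cR$ to the other, and maps $\Delta$ to a divisor of a power of $\Delta$. So it preserves finite type, and we conclude by induction on $g$.
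\end{proof}

\subsection{Graph sum formula}\label{sec:graph}
Let $\mathbf\Gamma_{g,n}$ be the set of connected bipartite graphs with the following data.
\begin{itemize}
\item (Black vertices) Each has a genus and a nonempty set $J$ of legs. These sets partition $\{1,\dots,n\}$.
\item (White vertices) Each has a genus $h$ and a valence $k\geq1$, with $(h,k)\neq(0,1)$.
\item (Genus) The genera of the vertices and the first Betti number add up to $g$.
\end{itemize}
There are at most $n$ black vertices. The positive integers $h+k-1$ of the white vertices add up to at most $g+n-1$. So $\mathbf\Gamma_{g,n}$ is finite.

Label the edges of $\Gamma$ by positive integers. To a vertex of genus $h$ with edge labels $d_1,\dots,d_k$ assign
\[
[z_1^{d_1}\cdots z_k^{d_k}]\,\tilde w_{h,k}\quad\text{if it is white},\qquad
\frac{\partial^kS_{h,\bc_J}(X_J)}{\partial\phi_{d_1}\cdots\partial\phi_{d_k}}\Big|_{\phi=0}\quad\text{if it is black}.
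\]
Let $w(\Gamma)$ be the product of these factors, summed over the labels. By Corollary \ref{cor:vertices}, the sum over labels amounts to inserting the Eynard-Orantin invariants in place of $\phi$ in finitely many residues. We define the \emph{B-model potential}
\[
W^\beta_{g,\bc}=\sum_{\Gamma\in\mathbf\Gamma_{g,n}}\frac{w(\Gamma)}{|\mathrm{Aut}(\Gamma)|}.
\]

\section{All genus open-closed mirror symmetry}\label{sec:ms}

By \eqref{eqn:Z}, Theorem \ref{thm:FLZ} and Proposition \ref{prop:framing},
\begin{equation}\label{eqn:ZW}
\cZ=\cW(\,\cdot\otimes1)|_\Lambda,\qquad \cZ\circ\Theta^f=\cW^f(\,\cdot\otimes1)|_\Lambda\quad\text{for all admissible }f.
\end{equation}

\subsection{Isotopy invariance}

\begin{theorem}\label{thm:invariance}
The map $\cZ:\Lambda\to\bK$ factors uniquely through $\Sk(L(p,q))$. In particular, the left side of \eqref{eqn:potential} depends only on the isotopy class of the framed link $K$ in $L(p,q)$.
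\end{theorem}
\begin{proof}
Uniqueness follows from Lemma \ref{lem:span}. For existence we verify the hypothesis of Lemma \ref{lem:balanced}. Let
\[
\gamma=m_1\fl_1+n_1\fm_1=m_2\fl_2+n_2\fm_2
\]
with $m_1m_2\neq0$ and $f=n_1/m_1$ admissible. This excludes finitely many lines. We have $f_i=n_i/m_i$. By (S3) and Proposition \ref{prop:framing}, we must show that multiplication by $p_{m_1}$ on $\Sk(\bT_1)$ and multiplication by $p_{m_2}$ on $\Sk(\bT_2)$ have the same effect on $\cW^f$.

We assume $m_1,m_2>0$. If $m_i<0$, exchange $\fs_i^+$ and $\fs_i^-$ in what follows. Put $\varrho=p^{1+}_{m_1}-p^{2+}_{m_2}$. By (S2) the required identity is
\begin{equation}\label{eqn:ward}
\cW^f(\varrho\,\psi)=-m_1\cW^f\Big(\frac{\partial\psi}{\partial p^{1-}_{m_1}}\Big)+m_2\cW^f\Big(\frac{\partial\psi}{\partial p^{2-}_{m_2}}\Big),\qquad\psi\in\Lambda^{\otimes4}.
\end{equation}

The rational function $\mathsf X_\gamma$ equals $z^{\mp m_i}$ near $\fs_i^\pm$, in the coordinates of framing $f$. Its only poles are $\fs_1^+$ and $\fs_2^+$. Because of the signs $\epsilon$, inserting $\varrho$ in a cumulant means taking the sum of the residues of $\mathsf X_\gamma\,\omega_{g,n}$ at these two points. We compute this sum by the residue theorem.

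In the stable range, the remaining poles are the ramification points. There $\mathsf X_\gamma=e^{-m_1x_f}$ is invariant under the local involution, so the residues vanish by the linear loop equation. The cumulant is zero.

For $(0,1)$, integration by parts turns the sum into
\[
\frac1{m_1}\Res_{\fs_1^+}\mathsf X_\gamma\,d\log\sM_1-\frac1{m_2}\Res_{\fs_2^+}\mathsf X_\gamma\,d\log\sM_2 .
\]
By \eqref{eqn:glue}, $p\gamma=m_2\fm_1+m_1\fm_2$. So $\mathsf X_\gamma(d\log\sM_1/m_1+d\log\sM_2/m_2)$ is a multiple of $d\mathsf X_\gamma$. The displayed expression is thus the sum of all residues of $\mathsf X_\gamma\,d\log\sM_1/m_1$, which is zero.

For $(0,2)$, the residues of $\mathsf X_\gamma B(\cdot,P)$ at $\fs_1^+$ and $\fs_2^+$ add up to $-d\mathsf X_\gamma(P)$. If $P$ is near $\fs_i^+$, this is cancelled by the subtracted pole. If $P$ is near $\fs_i^-$, it equals $-d(z^{m_i})$.

So the only nonzero cumulants of $\varrho$ with power sums are
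\[
(\cW^f)^\circ(\varrho,p^{1-}_{m_1})=-m_1,\qquad(\cW^f)^\circ(\varrho,p^{2-}_{m_2})=m_2 .
\]
The moment-cumulant formula now gives \eqref{eqn:ward}.
\end{proof}

\begin{theorem}\label{thm:separate}
Fix $a$. An element of $\Sk(L(p,q))$ on which $\cZ$ vanishes for all $u$ in a nonempty open set is zero.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:span}, a nonzero element is represented by a nonzero polynomial in $y_1,\dots,y_{p-1}$ over $\bK$. Write it as $\hbar^b(\psi(y)+O(\hbar))$ with $\psi\neq0$. By \eqref{eqn:ZW}, a cumulant of $k$ of the $y_j$ is $O(\hbar^{2k-2})$. So the value of $\cZ$ is $\hbar^b(\psi(\bar y)+O(\hbar))$, where $\bar y_k=[z^k]\log Y$.

Solving \eqref{eqn:curve} near $\fs_1^+$ shows that, for $k<p$, the coefficient $\bar y_k$ is a nonzero multiple of $u_{p-k}$ plus a polynomial in $u_{p-k+1},\dots,u_{p-1}$. Hence $u\mapsto(\bar y_1,\dots,\bar y_{p-1})$ is a polynomial automorphism, and $\psi(\bar y)$ cannot vanish on an open set.
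\end{proof}

The proof shows that $\bK[p_1,\dots,p_{p-1}]\to\Sk(L(p,q))$ is an isomorphism. This agrees with the topological results of \cite{Co,GM}.

\subsection{Mirror symmetry for torus knots}

\begin{theorem}\label{thm:torus}
Let $K\subset L(p,q)$ be the torus knot $r\fl_1+k\fm_1$ with the surface framing, where $r>0$ and $k/r$ is admissible. Then, with $X_j=z_j^r$ in framing $k/r$,
\[
F^K_{g,n}=(-1)^{g-1}r^n\,\fh\,W^{k/r}_{g,n}.
\]
For the knots $K_{r,s}\subset L(p,-1)$ of \cite{YZ},
\[
F^{K_{r,s}}_{g,n}(X_1,\dots,X_n)=F^{\cX,L_{r,s}}_{g,n}\big((-a)^kX_1,\dots,(-a)^kX_n\big).
\]
\end{theorem}
\begin{proof}
By (S3), the union of the $K[p_{d_j}]$ equals $\Theta^{k/r}(p_{rd_1}\cdots p_{rd_n})$. By \eqref{eqn:ZW}, its cumulant is $(\cW^{k/r})^\circ(p_{rd_1},\dots,p_{rd_n})$. This gives the first formula.

In \cite{YZ} the recursion uses the function $rx_{k/r}$, up to a constant. Its one-form differs from our $\omega_{0,1}$ by a form that is invariant under the local involutions, so the two recursions agree. The open variable there is $U^rV^{-k}=(-a)^kz^r$. The second formula now follows from \eqref{eqn:YZ}.
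\end{proof}

\subsection{Mirror symmetry for disk invariants}

\begin{theorem}[Disk mirror theorem]\label{thm:disk}
For each component $c$ of a closed framed braid, $X\partial_XF^K_{0,c}=-\log A_{11}$. Moreover,
\begin{equation}\label{eqn:trace}
\frac{\partial S_{0,c}}{\partial\phi_k}\Big|_{\phi=0}=\frac1k\Tr G^k .
\end{equation}
\end{theorem}
\begin{proof}
To leading order in $\hbar$, the map $\cZ$ is evaluation at $y=\log Y$. So $F^K_{0,c}=-S_{0,c}|_{\phi=0}$, and the first claim is Corollary \ref{cor:vertices}.

As in the proof of Proposition \ref{prop:loop}, the substitution $p_k\mapsto p_k+\zeta^k$ replaces $\tau$ by $\tau\chi(\zeta)$. It therefore multiplies $\Psi_c$ by $\sum_d\zeta^d\langle\Tr(\pi_dG^{(d)})\rangle$, where $G^{(d)}$ has the entries $\sG_{i_dj_d}\cdots\sG_{i_1j_1}(1)$. By Proposition \ref{prop:recursion}, this factor equals $\det(1-\zeta G)^{-1}$ at $\hbar=\phi=0$. By \eqref{eqn:logPsi}, it also equals $\exp\sum_k\zeta^k\partial S_{0,c}/\partial\phi_k$ there. This gives \eqref{eqn:trace}.
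\end{proof}

\subsection{Mirror symmetry for all $g$ and $n$}

\begin{theorem}[Mirror theorem for links]\label{thm:main}
Let $K\subset L(p,q)$ be the closure of a framed braid $\beta$. Then the expansion \eqref{eqn:potential} holds, and
\[
F^K_{g,\bc}=(-1)^{g-1}W^\beta_{g,\bc}.
\]
For $(g,n)\neq(0,1)$, the form $d_1\cdots d_nF^K_{g,\bc}$ extends meromorphically to $\prod_jC_{\beta_{c_j}}$.
\end{theorem}
\begin{proof}
Use \eqref{eqn:ZW} with $f=0$, and recall that $y_k=\hbar p_k$. For a polynomial $\psi$ in the $y_k$ we get
\[
\cZ(\psi)=\exp\Big(\sum_{(h,k)\neq(0,1)}\frac{\hbar^{2h-2+2k}}{k!}\,\tilde w_{h,k}(\partial_\phi)\Big)\,\psi(\log Y+\phi)\Big|_{\phi=0}.
\]
Here $\tilde w_{h,k}(\partial_\phi)$ is obtained by replacing each $z_j^d$ with $\partial/\partial\phi_d$. Apply this formula to the generating series of all decorations of $K$. By Lemma \ref{lem:genus}, that series is the exponential of the braid vertices. The Leibniz rule gives a sum over bipartite graphs, and the cumulant is the sum over the connected ones.

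A black vertex carries $\hbar^{2h-2+|J|}$ and a white vertex carries $\hbar^{2h-2+2k}$. Each edge has exactly one white end. So a connected graph of genus $g$ with $n$ legs carries $\hbar^{2g-2+n}$. This proves the expansion and the formula.

Now let $(g,n)\neq(0,1)$ and $\Gamma\in\mathbf\Gamma_{g,n}$. Choose one leg $j$ at each black vertex and apply $X_j\partial_{X_j}$. A black vertex of genus zero with one leg has at least one edge, so the term $\log A_{11}$ does not occur. By Corollary \ref{cor:vertices}, each black vertex is now the polarization of an element of $\cM$.

Summing over the edge labels replaces each $\phi$ by an argument of some $\tilde w_{h,k}\in\cO_k$. The rings $\cO_k$ are preserved by derivatives and by restriction to diagonals. So the result is a finite $\cR$-linear combination of the integrals of Lemma \ref{lem:residue}, and it lies in $\cR$. The remaining derivatives preserve $\cR$ by Lemma \ref{lem:curve}.

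Thus $d_1\cdots d_nW^\beta_{g,\bc}$ is meromorphic on $\prod_j\widetilde C_{\beta_{c_j}}$. It is a series in the $X_j$, so it is invariant under $\prod_j\bZ_{m_j}$ and descends to $\prod_jC_{\beta_{c_j}}$.
\end{proof}

\begin{remark}
For $(g,n)\neq(0,1)$, consider the graph with one white vertex of genus $g$, joined by single edges to $n$ black vertices of genus zero. By \eqref{eqn:trace} its weight is $\sum W^0_{g,n}(z_1,\dots,z_n)$, where $z_j$ runs over the eigenvalues of the $j$-th block of $G$. This sum over eigenvalues is the analogue, for a general link, of the sum over $r$-th roots of unity in $r^n\fh$.
\end{remark}

\end{document}
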